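\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\Sm}{\mathrm{Sm}_S}
\newcommand{\Aff}{\mathrm{Sm}_S^{\mathit{aff}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BV}{B\mathbf{Vect}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\p}{{\mathfrak p}}
\renewcommand{\O}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
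\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Affine representability of vector bundles in \\ $\aone$-homotopy theory: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morel, Schlichting and Asok--Hoyois--Wendt that vector bundles on a smooth affine scheme are classified by $\aone$-homotopy classes of maps to a Grassmannian. The proof works over every quasi-compact, quasi-separated base over which the statement is true. Its main geometric step is one application of Lindel's lemma, at a minimal prime.
\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Much of what is known about projective modules over polynomial rings comes from two patching devices. In his solution of Serre's problem, D. Quillen \cite{Quillen} showed that the elements $f$ of a ring $A$ for which a given finitely presented $A[t]$-module becomes extended over $A_f$ form an ideal. H. Lindel \cite{Lindel} then observed that an \'etale neighborhood of a point is, after shrinking, an isomorphism along an entire hypersurface through that point. The purpose of this paper is to show that the same two devices yield the homotopy classification of algebraic vector bundles.

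Let $X$ be a smooth scheme over a ring $k$. We denote by $\V_r(X)$ the set of rank $r$ vector bundles on $X$ up to isomorphism, by $\Gr_r=\colim_n\Gr_{r,n}$ the infinite Grassmannian, and by $[-,-]_{\aone}$ the morphisms in the $\aone$-homotopy category of F. Morel and V. Voevodsky \cite{MV}. A morphism $X\to\Gr_r$ has a class in $[X,\Gr_r]_{\aone}$, and it also determines a vector bundle, the pullback of the tautological one. For affine $X$, these two invariants carry the same information.

\begin{thmintro}[See Theorem \ref{thm:main}]
\label{thmintro:main}
Let $k$ be a Noetherian ring, regular over a Dedekind domain with perfect residue fields; for instance, $k$ may be a field or $\mathbb Z$. For smooth affine $k$-schemes $X$ and all $r\geq 0$, there is a natural bijection $\V_r(X)\cong[X,\Gr_r]_{\aone}$ compatible with the maps from $\Hom(X,\Gr_r)$ to both sides.
\end{thmintro}

In this generality the theorem is due to A. Asok, M. Hoyois and M. Wendt \cite[Theorem 1]{AHW}. We also prove their sharper version \cite[Theorem 5.2.3]{AHW}, in which the base is any quasi-compact, quasi-separated scheme over which $\V_r$ is $\aone$-invariant on smooth affine schemes. As in their work, the hypothesis on $k$ serves only to quote the known cases of the Bass--Quillen conjecture.

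The first proof, for perfect fields and $r\neq 2$, was given by Morel \cite[Theorem 8.1]{Morel} and used his theory of strongly $\aone$-invariant sheaves. M. Schlichting \cite{Schlichting} noticed that the singular construction of the stack of vector bundles has a Mayer--Vietoris property for those Nisnevich squares of affine schemes whose closed subscheme is defined by \emph{one} equation. The difficulty is to pass from these squares to arbitrary Nisnevich covers.

Asok, Hoyois and Wendt make this passage in three stages. First, they show that the special squares generate the Nisnevich topology on affine schemes, by comparing several cd-structures and inducting on the number of equations; the inductive step uses iterated henselizations of pairs and a limit argument \cite[\S2]{AHW}. Second, they prove a version of Voevodsky's descent theorem for cd-structures \cite[Theorem 3.2.5]{AHW}. Third, they identify sheaves on affine schemes with sheaves on all smooth schemes \cite[\S3.3]{AHW}. This is the simplest proof we know of in the literature, and later accounts such as \cite[\S8]{AE} and \cite[\S5]{GL} rely on it.

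Our proof rests on two observations. The first is that closed subschemes defined by several equations can be avoided. Given a cover of $\Spec A$, the elements $f$ for which descent holds universally over $A_f$ form a radical ideal $J$, in the manner of Quillen. Suppose that $\p$ is a \emph{minimal} prime over $J$. By Lindel's lemma, near $\p$ the cover splits along a hypersurface $f=0$ through $\p$. By minimality, $f$ lies in $J$ near $\p$. A single Mayer--Vietoris square then gives descent near $\p$, which is a contradiction. This argument (Proposition \ref{prop:induction}) replaces the whole first stage.

The second observation is that the other two stages prove more than is needed. Because colimits of presheaves commute with base change, one pushout does the work of the descent theorem, and an adjunction does the work of the comparison of sites. The same fact reduces the comparison of the Grassmannian with the stack, for which \cite{AHW} quotes the theory of geometric classifying spaces \cite[\S4, Proposition 2.6]{MV}, to two explicit homotopies. No henselizations, splitting sequences, cd-structures or \v Cech nerves appear below. Apart from generalities on presheaves and the Bass--Quillen input, we quote only the local structure of \'etale morphisms and faithfully flat descent.

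Several ingredients besides those of Quillen and Lindel are borrowed. The overall plan is that of \cite{Morel,Schlichting,AHW}, and Proposition \ref{prop:sing} is Schlichting's argument as abstracted in \cite[Theorem 4.2.3]{AHW}. Working at a generic point of the locus where descent fails goes back to Brown and Gersten \cite{BG}; generic points are used to analyze Nisnevich covers in \cite[\S3, Lemma 1.5]{MV} and, without Noetherian hypotheses, in \cite[Appendix A]{BH}. The base change arguments are of a standard kind; see \cite[\S3]{Hoyois}, and \cite[\S B.5]{SAG} for another treatment of excision and descent. What we believe to be new is the proof of Proposition \ref{prop:induction} and the short route from it to Theorem \ref{thmintro:main}.

\subsubsection*{Overview of sections}
Section \ref{s:geometry} proves an induction principle for Nisnevich covers and uses only commutative algebra. Section \ref{s:descent} deduces from it that affine excision implies descent. Section \ref{s:sing} shows that the singular construction preserves affine excision under a hypothesis on $\pi_0$. Section \ref{s:representability} combines these facts and applies them to vector bundles. No result of \cite{AHW} is used in the proofs.

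\subsubsection*{Preliminaries/Notation}
We fix a quasi-compact, quasi-separated scheme $S$. Let $\Sm$ be the category of smooth $S$-schemes of finite presentation, and let $i\colon\Aff\hookrightarrow\Sm$ be the inclusion of those that are affine schemes. For a function $f$ on $Y$, we write $Y_f$ for the open subscheme where $f$ is invertible.

Presheaves take values in spaces, and limits, colimits and mapping spaces are understood in the homotopical sense of \cite{HTT}. Thus the realization $|Z_\bullet|$ of a simplicial space is its colimit, and it commutes with finite products. Every presheaf is a colimit of representable ones, and colimits of presheaves commute with base change \cite[\S5.1.5, \S6.1.3]{HTT}. Sheafification is left exact \cite[\S6.2.2]{HTT}, so on presheaves of sets it is ordinary sheafification. Restriction $i^*$ preserves limits and has a right adjoint, given by $(i_*N)(X)=\Map(i^*X,N)$.

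We use two properties of the Nisnevich topology on $\Sm$. Both are immediate from the usual definition and from the variant adopted in \cite{AHW}.
\begin{itemize}[noitemsep,topsep=1pt,leftmargin=3em]
\item[(N1)] Zariski covers, including the empty cover of $\emptyset$, are covers. So is the family $\{Y_f\to Y,\,V\to Y\}$ in Definition \ref{defn:square} below.
\item[(N2)] If $R$ is a covering sieve of $Y$ and $y\in Y$, then $\Spec\kappa(y)\to Y$ factors through an \'etale morphism belonging to $R$.
\end{itemize}
A presheaf $N$ on $\Sm$ or $\Aff$ is \emph{$\aone$-invariant} if $N(Y)\to N(Y\times\aone)$ is always an equivalence. Here $\aone$ is the presheaf $T\mapsto\O(T)$, so that $Y\times\aone$ is the affine line over $Y$. A \emph{motivic space} is an $\aone$-invariant Nisnevich sheaf on $\Sm$, and $\Lmot$ is the left adjoint to the inclusion of motivic spaces in presheaves. For $X\in\Sm$ we have
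\[
[X,\F]_{\aone}=\pi_0(\Lmot\F)(X).
\]
This is the definition of \cite[\S5.1]{AHW}. It agrees with that of \cite{MV} in the setting considered there, where $S$ is Noetherian of finite dimension.

\section{Nisnevich covers and hypersurfaces}
\label{s:geometry}
The goal of this section is Proposition \ref{prop:induction}. It is a form of the statement that the squares defined below generate the Nisnevich topology on affine schemes (cf.\ \cite[Proposition 2.3.2]{AHW}).

\subsection{Lindel's lemma}
\begin{defn}
\label{defn:square}
An \emph{affine Nisnevich square} is a square in $\Aff$ of the form
\begin{equation}
\label{eqn:square}
\vcenter{\xymatrix{
V_f \ar[r]\ar[d] & V \ar[d] \\
Y_f \ar[r] & Y,
}}
\end{equation}
where $f\in\O(Y)$, the map $V\to Y$ is \'etale, and $\O(Y)/f\to\O(V)/f$ is an isomorphism.
\end{defn}

These squares are stable under base change along any map $Y'\to Y$ in $\Aff$. The next lemma, which goes back to \cite{Lindel}, produces them. The point is that an approximate root of a polynomial in one variable becomes an exact root modulo a single element.

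\begin{lem}[Lindel]
\label{lem:lindel}
Let $U\to\Spec A$ be an \'etale morphism through which $\Spec\kappa(\p)\to\Spec A$ factors, for some prime $\p$. There exist $h\in A\smallsetminus\p$, $f\in\p$, and an affine open $V\subset U_h$ such that $A_h/f\to\O(V)/f$ is an isomorphism.
\end{lem}

\begin{proof}
We may shrink $U$ around the given point. We may also invert an element of $A\smallsetminus\p$, since it can be absorbed into $h$ and cleared from the denominator of $f$. By the local structure theorem for \'etale morphisms \cite[Tag 00UE]{Stacks}, we can thus assume that $U=\Spec B$ with $B=(A[t]/(p))_g$, where $p,g\in A[t]$ and $p'$ is invertible in $B$. The given point is an $A$-algebra map $\varphi\colon B\to\kappa(\p)$. After inverting a denominator, $\varphi(t)$ lifts to $A$, and after translating $t$ we have $\varphi(t)=0$.

Write $p=f+tq$ with $f\in A$ and $q\in A[t]$. Applying $\varphi$ to $p$, $p'$ and $g$ shows that $f\in\p$ and that $h:=q(0)g(0)\notin\p$. Put $V=\Spec B_{qh}$. Then
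\[
\O(V)/f=(A_h/f)[t]_{gq}/(tq)=(A_h/f)[t]_{gq}/(t)=A_h/f.\qedhere
\]
\end{proof}

\subsection{An induction principle}
\begin{prop}
\label{prop:induction}
Let $R$ be a Nisnevich covering sieve of $X\in\Sm$. Suppose that some of the $X$-schemes $Y\in\Aff$ are called \emph{good}, in such a way that:
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(a)] if $Y$ is good and $Y'\to Y$ is a map in $\Aff$, then $Y'$ is good;
\item[(b)] $Y$ is good if $Y=\emptyset$ or if $Y\to X$ belongs to $R$;
\item[(c)] in a square \eqref{eqn:square} over $X$, if $Y_f$ and $V$ are good, then $Y$ is good.
\end{enumerate}
Then every $X$-scheme $Y\in\Aff$ is good.
\end{prop}

\begin{proof}
Write $Y=\Spec A$ and let $J=\{f\in A\mid Y_f\text{ is good}\}$. By (a) and (b), $J$ contains $0$ and is stable under multiplication by $A$. If $f,g\in J$, then the open immersion $Y_{(f+g)g}\to Y_{f+g}$ is an isomorphism modulo $f$, and both $Y_{(f+g)f}$ and $Y_{(f+g)g}$ are good, so $f+g\in J$ by (c). Thus $J$ is an ideal. It is radical because $Y_{f^n}=Y_f$.

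Assume that $J\neq A$, and let $\p$ be a minimal prime over $J$. Apply (N2) to the pullback of $R$ to $Y$, and then apply Lemma \ref{lem:lindel}. We obtain $h\notin\p$, $f\in\p$, and an \'etale map of affine schemes $V\to Y_h$ that is an isomorphism modulo $f$, with $V\to X$ in $R$. The ring $(A/J)_\p$ is reduced and has only one prime, so it is a field, and $f$ vanishes in it. Hence $sf\in J$ for some $s\notin\p$. Now $Y_{hsf}$ and $V_s$ are good, and $V_s\to Y_{hs}$ is \'etale and an isomorphism modulo $f$. By (c) we get $hs\in J\subset\p$, a contradiction. Therefore $1\in J$.
\end{proof}

\section{From affine excision to descent}
\label{s:descent}
In this section we show that $i_*$ turns presheaves satisfying affine excision into Nisnevich sheaves, and that $i^*$ does the reverse. We do not need to know that the two constructions are inverse to each other.

\subsection{Base change}
Let $N$ be a presheaf on $\Aff$. A map $K\to L$ of presheaves on $\Aff$ is an \emph{$N$-equivalence} if $\Map(L,N)\to\Map(K,N)$ is an equivalence. Such maps have the two-out-of-three property and are closed under colimits. A map is an \emph{$\aone$-equivalence} if it is an $N$-equivalence for every $\aone$-invariant $N$; no topology enters this definition.

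\begin{lem}
\label{lem:basechange}
Let $u\colon K\to L$ be a map of presheaves on $\Aff$. If $K\times_LY\to Y$ is an $N$-equivalence for every $Y\to L$ with $Y\in\Aff$, then $u$ and all of its base changes are $N$-equivalences.
\end{lem}

\begin{proof}
Given $L'\to L$, write $L'$ as a colimit of representable presheaves $Y_\alpha$. Then $K\times_LL'\to L'$ is the colimit of the $N$-equivalences $K\times_LY_\alpha\to Y_\alpha$.
\end{proof}

\begin{ex}
\label{ex:homotopy}
By the lemma, the projection $K\times\aone\to K$ is an $\aone$-equivalence for every presheaf $K$. If $N$ is $\aone$-invariant, the sections $0$ and $1$ of this projection therefore induce homotopic maps on $\Map(-,N)$, and hence so do the two ends of any homotopy $K\times\aone\to L$. It follows that a map which has an inverse up to chains of such homotopies is an $\aone$-equivalence.
\end{ex}

\subsection{The descent theorem}
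\begin{defn}
A presheaf $N$ on $\Aff$ satisfies \emph{affine excision} if $N(\emptyset)$ is contractible and $N$ takes every affine Nisnevich square to a Cartesian square.
\end{defn}

\begin{thm}
\label{thm:descent}
Let $N$ be a presheaf on $\Aff$ and $M$ a presheaf on $\Sm$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(i)] If $N$ satisfies affine excision, then $i_*N$ is a Nisnevich sheaf.
\item[(ii)] If $M$ is a Nisnevich sheaf, then $i^*M$ satisfies affine excision.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $R$ be a covering sieve of $X\in\Sm$. By adjunction, we must show that $i^*R\to i^*X$ is an $N$-equivalence. For a presheaf $L$ over $i^*X$, put $R_L=i^*R\times_{i^*X}L$. Call an $X$-scheme $Y\in\Aff$ good if $R_{Y'}\to Y'$ is an $N$-equivalence for every $Y'\to Y$ in $\Aff$. By Lemma \ref{lem:basechange} it is enough that every $Y$ be good, so we check the conditions of Proposition \ref{prop:induction}.

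Condition (a) holds by definition. If $Y\to X$ belongs to $R$, then $R_{Y'}=Y'$. If $Y=\emptyset$, then $Y'=\emptyset$ and $R_{Y'}$ is either $Y'$ or the initial presheaf; each has a contractible space of maps to $N$. This proves (b).

The hypothesis of (c) is stable under base change, so it suffices to show that it makes $R_Y\to Y$ an $N$-equivalence. Form the pushout of presheaves $K=Y_f\amalg_{V_f}V$ and the Cartesian square
\[
\xymatrix{
R_K \ar[r]\ar[d] & K \ar[d] \\
R_Y \ar[r] & Y.
}
\]
Affine excision says that $K\times_YY'\to Y'$ is an $N$-equivalence for every $Y'\to Y$ in $\Aff$. By Lemma \ref{lem:basechange}, both vertical maps are $N$-equivalences. The top map is the pushout of the maps $R_T\to T$ for $T=Y_f,V_f,V$. These three schemes are good, so the top map is an $N$-equivalence. Hence so is the bottom map.

(ii) This is well known (cf.\ \cite[\S3, Lemma 1.6]{MV}). The space $M(\emptyset)$ is contractible by (N1). Given a square \eqref{eqn:square}, form $K=Y_f\amalg_{V_f}V$, now in presheaves on $\Sm$. As $V_f\to V$ is a monomorphism, $K$ is the ordinary pushout of presheaves of sets. It suffices to show that $K\to Y$ becomes an isomorphism after sheafification.

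The map is locally surjective by (N1). For local injectivity, let $a,b\in K(T)$ have the same image in $Y(T)$. They agree on $T_f$, because $K\times_YY_f=Y_f$. If $T_f\neq T$, both come from maps $T\to V$ over $Y$. The equalizer of these maps is open in $T$ because $V\to Y$ is \'etale, and it contains $T\smallsetminus T_f$ because $V\to Y$ is an isomorphism modulo $f$. So $a$ and $b$ agree on a Zariski cover of $T$.
\end{proof}

\section{The singular construction on affine schemes}
\label{s:sing}
This section gives a condition under which a presheaf can be made $\aone$-invariant without losing affine excision. The results are known, and we include their short proofs.

\subsection{Recollections}
Let $\Delta^\bullet_Y$ be the cosimplicial scheme of algebraic simplices over $Y$, so that $\Delta^n_Y\cong Y\times{\mathbb A}^n$. For a presheaf $K$ on $\Aff$, set
\[
(\Sing K)(Y)=|K(\Delta^\bullet_Y)|.
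\]
We recall its two standard properties (cf.\ \cite[\S2, Corollaries 3.5 and 3.8]{MV}).

First, $K\to\Sing K$ is an $\aone$-equivalence. Indeed, it is the colimit of the maps $K\to K(\Delta^n_{(-)})$, and Example \ref{ex:homotopy} applies to these because ${\mathbb A}^n$ contracts linearly to the origin.

Second, $\Sing K$ is $\aone$-invariant. The usual triangulation of prisms gives a homotopy between the restrictions $(\Sing K)(T\times\aone)\to(\Sing K)(T)$ at $0$ and at $1$. Taking $T=Y\times\aone$ and precomposing with pullback along the multiplication of $\aone$, we see that the zero section induces a homotopy inverse to $(\Sing K)(Y)\to(\Sing K)(Y\times\aone)$.

Consequently, $\Sing$ is left adjoint to the inclusion of the $\aone$-invariant presheaves, and it takes $\aone$-equivalences to equivalences.

\subsection{Preservation of affine excision}
The following lemma is a relative of the Bousfield--Friedlander theorem \cite[Theorem B.4]{BF}; in this form it is found in \cite[Proposition 5.4]{Rezk}.

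\begin{lem}
\label{lem:realization}
Let $P_\bullet\to Z_\bullet\leftarrow Q_\bullet$ be maps of simplicial spaces. If the simplicial set $[n]\mapsto\pi_0Z_n$ is constant, then $|P_\bullet\times_{Z_\bullet}Q_\bullet|\to|P_\bullet|\times_{|Z_\bullet|}|Q_\bullet|$ is an equivalence.
\end{lem}

\begin{proof}
Both sides split as disjoint unions indexed by $\pi_0Z_0$, so we may assume that every $Z_n$ is connected. A point of $Z_0$ and its degeneracies give $Z_\bullet$ a base point. Let $G_\bullet=\Omega Z_\bullet$, and let $P'_\bullet$ and $Q'_\bullet$ be the fibers of $P_\bullet$ and $Q_\bullet$ over the base point, with their $G_\bullet$-actions. Then $Z_\bullet$, $P_\bullet$ and $Q_\bullet$ are the homotopy quotients of $*$, $P'_\bullet$ and $Q'_\bullet$ by $G_\bullet$.

For any group $G$ in spaces and any $G$-spaces $P'$ and $Q'$, the square of homotopy quotients
\[
\xymatrix{
(P'\times Q')/G \ar[r]\ar[d] & Q'/G \ar[d] \\
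P'/G \ar[r] & {*}/G
}
\]
is Cartesian, as one sees on fibers over the base point of ${*}/G$. A homotopy quotient $P'/G=|[m]\mapsto G^m\times P'|$ is built from finite products and a colimit, so it commutes with realization in the pair $(G,P')$. The realization of the square for $(G_\bullet,P'_\bullet,Q'_\bullet)$ is therefore the square for $(|G_\bullet|,|P'_\bullet|,|Q'_\bullet|)$, which is Cartesian.
\end{proof}

\begin{prop}[Schlichting, Asok--Hoyois--Wendt]
\label{prop:sing}
Let $K$ be a presheaf on $\Aff$ that satisfies affine excision, and suppose that $\pi_0K$ is $\aone$-invariant. Then $\Sing K$ satisfies affine excision, and $\pi_0K\to\pi_0\Sing K$ is an isomorphism.
\end{prop}

\begin{proof}
For each $Y$, the simplicial set $\pi_0K(\Delta^\bullet_Y)$ is constant with value $\pi_0K(Y)$, which gives the second assertion. The space $(\Sing K)(\emptyset)$ is a realization of contractible spaces, hence contractible. For a square \eqref{eqn:square}, excision for its base changes to the schemes $\Delta^n_Y$ gives
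\[
K(\Delta^\bullet_Y)\simeq K(\Delta^\bullet_{Y_f})\times_{K(\Delta^\bullet_{V_f})}K(\Delta^\bullet_V).
\]
By Lemma \ref{lem:realization}, realization preserves this fiber product.
\end{proof}

\section{\texorpdfstring{$\aone$}{A1}-representability of vector bundles}
\label{s:representability}
We first use Theorem \ref{thm:descent} to compute $\Lmot$ on affine schemes. We then compare the Grassmannian with the stack of vector bundles and deduce Theorem \ref{thmintro:main}.

\subsection{Motivic localization on affine schemes}
The following criterion also appears in \cite[Proposition 2.1.3]{AHW2}, where it is derived from the results of \cite{AHW}.

\begin{thm}
\label{thm:localization}
Let $\F$ be a presheaf on $\Sm$ such that $\Sing i^*\F$ satisfies affine excision. Then the map $i^*\F\to i^*\Lmot\F$ extends to an equivalence $\Sing i^*\F\simeq i^*\Lmot\F$.
\end{thm}

\begin{proof}
Call a presheaf on $\Aff$ \emph{local} if it is $\aone$-invariant and satisfies affine excision. The presheaf $\Sing i^*\F$ is local by hypothesis, and $i^*\Lmot\F$ is local by Theorem \ref{thm:descent}(ii). In particular, the latter is $\aone$-invariant, so the extension exists.

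Let $N$ be local. Then $i_*N$ is a sheaf by Theorem \ref{thm:descent}(i), and it is $\aone$-invariant by Example \ref{ex:homotopy}, since $i^*(X\times\aone)=i^*X\times\aone$. So $i_*N$ is a motivic space, and
\[
\Map(i^*\Lmot\F,N)\simeq\Map(\Lmot\F,i_*N)\simeq\Map(\F,i_*N)\simeq\Map(i^*\F,N).
\]
As $i^*\F\to\Sing i^*\F$ is also an $N$-equivalence, so is $\Sing i^*\F\to i^*\Lmot\F$. A map between local presheaves that is an $N$-equivalence for all local $N$ is an equivalence, by the Yoneda lemma.
\end{proof}

\begin{rem}
Together with Proposition \ref{prop:sing}, this gives the general representability statement of \cite[Theorem 5.1.3]{AHW}: if $i^*\F$ satisfies affine excision and $\pi_0i^*\F$ is $\aone$-invariant, then $\pi_0\F(X)\to[X,\F]_{\aone}$ is bijective for all $X\in\Aff$.
\end{rem}

\subsection{The Grassmannian and the stack of vector bundles}
Let $\BV_r$ be the presheaf on $\Sm$ that assigns to $X$ its groupoid of rank $r$ vector bundles, regarded as a space; thus $\pi_0\BV_r=\V_r$. By faithfully flat descent, vector bundles form a stack for the Nisnevich topology, which is to say that $\BV_r$ is a Nisnevich sheaf \cite[Theorem 1.1]{Hollander}.

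We let $\Gr_{r,n}$ classify rank $r$ quotient bundles of $\O^n$ (for the convention using subbundles, dualize). A $T$-point of the presheaf $\Gr_r=\colim_n\Gr_{r,n}$ is then a rank $r$ bundle on $T$ with a generating sequence of sections $s_0,s_1,\dots$, almost all zero, taken up to isomorphism. Forgetting the sections defines $\gamma\colon\Gr_r\to\BV_r$. The next proof is an algebraic form of the familiar contraction of the infinite Stiefel manifold.

\begin{lem}
\label{lem:grassmannian}
The map $i^*\gamma\colon i^*\Gr_r\to i^*\BV_r$ is an $\aone$-equivalence.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basechange}, it suffices to treat the base change $\Gen(E)\to Y$ of this map along a bundle $E$ on some $Y\in\Aff$. A point of $\Gen(E)$ over $T\to Y$ is a generating sequence of sections of $E_T$, almost all zero, which we record as a polynomial $s=\sum s_jz^j$. By Nakayama's lemma, such a polynomial generates if and only if $\lambda(s)\in\kappa(x)[z]$ is nonzero for every $x\in T$ and every nonzero linear form $\lambda$ on the fiber of $E_T$ at $x$.

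Since $Y$ is affine, $\Gen(E)\to Y$ has a section $e$. Choose $n\geq1$ greater than its degree, and consider the formulas
\[
(s,t)\longmapsto(1-t+tz^n)s,\qquad (s,t)\longmapsto(1-t)z^ns+te.
\]
Both define maps $\Gen(E)\times\aone\to\Gen(E)$. For the first, the polynomial $1-t+tz^n$ is nonzero for every value of $t$ in a field. For the second, $z^n\lambda(s)$ and $\lambda(e)$ are nonzero polynomials with no monomial in common, and $1-t$ and $t$ do not both vanish. These homotopies join the identity to $s\mapsto z^ns$, and that map to $s\mapsto e$. By Example \ref{ex:homotopy}, $\Gen(E)\to Y$ is an $\aone$-equivalence.
\end{proof}

The last ingredient is the following case of the Bass--Quillen conjecture; see \cite{Lindel}, \cite[Theorem 4.1]{Popescu} and \cite[Theorem 2.2]{Swan}. Perfect fields are counted among the Dedekind domains with perfect residue fields.

\begin{thm}[Lindel, Popescu]
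\label{thm:bassquillen}
If $A$ is a smooth algebra over a Dedekind domain with perfect residue fields, then every finitely generated projective $A[t]$-module is extended from $A$.
\end{thm}

\begin{thm}[Affine representability]
\label{thm:main}
Let $S$ be quasi-compact and quasi-separated, let $r\geq0$, and assume that $\V_r$ is $\aone$-invariant on $\Aff$. Then there is a bijection, natural in $X\in\Aff$, that completes the commutative triangle
\[
\xymatrix{
& \Hom(X,\Gr_r) \ar@{->>}[dl]\ar[dr] & \\
\V_r(X) \ar[rr]^-{\cong} & & [X,\Gr_r]_{\aone}.
}
\]
The assumption holds for every $r$ if each local ring of $S$ is ind-smooth over a Dedekind domain with perfect residue fields. In particular, it holds for $S=\Spec k$ with $k$ as in Theorem \ref{thmintro:main}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:descent}(ii), $i^*\BV_r$ satisfies affine excision. By Proposition \ref{prop:sing}, so does $\Sing i^*\BV_r$, and its $\pi_0$ is $\V_r$. Lemma \ref{lem:grassmannian} gives $\Sing i^*\Gr_r\simeq\Sing i^*\BV_r$, so Theorem \ref{thm:localization} applies to $\Gr_r$. We obtain natural bijections
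\[
\V_r(X)\xrightarrow{\cong}\pi_0(\Sing i^*\BV_r)(X)\xleftarrow{\cong}\pi_0(\Sing i^*\Gr_r)(X)\xrightarrow{\cong}[X,\Gr_r]_{\aone}.
\]
Each comes from a map of presheaves under $i^*\Gr_r$, so the triangle commutes. Its left side is surjective because a bundle on an affine scheme is generated by finitely many sections.

It remains to verify the assumption in the cases stated. Let $\Spec A\in\Aff$. The map $\V_r(\Spec A)\to\V_r(\Spec A[t])$ has a retraction, given by $t\mapsto0$, so only surjectivity is in question. A finitely presented $A[t]$-module is extended as soon as it is extended over each local ring of $A$ \cite[Theorem 1]{Quillen}. Such a local ring is a localization of a smooth algebra over a local ring of $S$. It is therefore a filtered colimit of rings to which Theorem \ref{thm:bassquillen} applies, and that theorem passes to filtered colimits because a finitely generated projective module is defined at some stage. Finally, a regular map of Noetherian rings is ind-smooth by Popescu's theorem \cite[Tag 07GC]{Stacks}, which covers the rings $k$ of Theorem \ref{thmintro:main}.
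\end{proof}

\begin{rem}
The assumption on $\V_r$ is also necessary, since $[-,\Gr_r]_{\aone}$ is $\aone$-invariant. N. Guo and F. Liu \cite{GL} have established it over rings that are ind-smooth over a Pr\"ufer ring.
\end{rem}

\end{document}
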